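\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\CA}{\mathscr A}
\newcommand{\CV}{\mathscr V}
\newcommand{\yo}{\mathrm y}

\begin{document}

\title{Pairings and the skew Yoneda lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ross Street proved two Yoneda lemmas, one external and one strong, for
categories enriched in a skew-closed category. No duality is available to pass
between them, and his proofs are separate. This note derives both, under the
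original hypotheses, from two one-line facts about morphisms $Z\lra[U,Y]$: maps
between them compose, and such maps commute with evaluation. No diagram needs to
be chased.
\end{abstract}

\tableofcontents

\section{Introduction}

The Yoneda lemma for categories enriched in a closed category goes back to
Eilenberg and Kelly \cite{EK}; its weak and strong forms over a symmetric monoidal
closed base are in \cite[Sections 1.9 and 2.4]{Kelly}. Following Szlach\'anyi's
work on skew-monoidal categories \cite{Szl}, Street \cite{Street} showed that both
forms survive over a skew-closed base, where there need be no tensor product and
no constraint need be invertible. Skew enrichment has since been developed by
Campbell \cite{Campbell} and by Garner and Lemay \cite{GL}, the latter using a
Yoneda lemma over a skew-monoidal base.

The closest work to this note is \cite[Sections 4 and 6]{Street}, which contains
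the only proofs I know for a general skew-closed base. There the external lemma
takes a diagram with five regions, another with four, and a calculation; the
strong lemma takes a further calculation.

Our observation is that, unit laws aside, every condition involved has the one
shape
\[
[1,v]\,t=[u,1]\,s\ .
\]
This is so for the composition laws, for enriched naturality, for the cones
defining a presheaf hom, for the naturality of $j$ and $L$ in their repeated
variable, and for the axiom relating $i$ to $L$. We treat such an equation as an
arrow $t\lra s$. Street's first diagram is then replaced by a composite of three
arrows. His second diagram and his two calculations all become instances of one
equation, Lemma~\ref{key}(b). Apart from the definitions, nothing from the
literature is assumed.

The theorems and the formulas for the inverse maps are Street's; what is offered
here is the common argument. Its ingredients have precedents. Evaluation at an
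element occurs in \cite[Section 2]{Street}. It is a primitive operation in
Shulman's prounital closed categories and in their skew version \cite{UVZ}, and
Lemma~\ref{key}(b) is a form of the naturality imposed on it there. Writing the
Yoneda transformation as a composite of three natural ones is classical
\cite[Section 1.9]{Kelly}, and behind the strong lemma lies the dual of the
familiar argument for split coequalizers \cite[Chapter VI]{CWM}.

\section{Pairings}\label{Pair}

Suppose given a category $\CV$, a functor
$[-,-]:\CV^{\mathrm{op}}\times\CV\lra\CV$, an object $I$, and a natural
transformation $i_Y:[I,Y]\lra Y$.

We call a morphism $t:Z\lra[U,Y]$ a \emph{pairing}. Its \emph{value} at
$a:I\lra U$ is
\[
t\at a=i\,[a,1]\,t\ :\ Z\lra Y\ .
\]
A \emph{map} $(u,v):t\lra s$ to a pairing $s:Z\lra[U',Y']$ consists of morphisms
$u:U\lra U'$ and $v:Y\lra Y'$ making the following square commute.
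\[
\xymatrix{
Z \ar[rr]^-{t} \ar[d]_-{s} && [U,Y] \ar[d]^-{[1,v]} \\
[U',Y'] \ar[rr]_-{[u,1]} && [U,Y']}
\]
Both notions are unaffected by precomposition with a morphism $z$ into $Z$: we
have $(tz)\at a=t\at a\,z$, and a map $t\lra s$ is also a map $tz\lra sz$.

\begin{example}
In sets, a pairing is a function of two variables, $t\at a$ is $t(-,a)$, and a
map is a pair of functions satisfying $v(t(z,x))=s(z,u(x))$.
\end{example}

\begin{lemma}\label{key}
Suppose $(u,v):t\lra s$ is a map of pairings.
\begin{itemize}
\item[\textup{(a)}] If $(u',v'):s\lra r$ is a map then so is $(u'u,v'v):t\lra r$.
\item[\textup{(b)}] For each $a:I\lra U$ we have $v\,t\at a=s\at{ua}$.
\end{itemize}
\end{lemma}
\begin{proof}
By functoriality of $[-,-]$ and, in the second line, naturality of $i$,
\begin{gather*}
[1,v'v]\,t=[1,v'][u,1]\,s=[u,1][1,v']\,s=[u'u,1]\,r\ ,\\
v\,i\,[a,1]\,t=i\,[1,v][a,1]\,t=i\,[a,1][1,v]\,t=i\,[ua,1]\,s\ .\qedhere
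\end{gather*}
\end{proof}

\section{Skew-closed and enriched categories}\label{Defs}

The definitions in this section and in Section~\ref{Strong} are those of
\cite[Sections 2, 3 and 5]{Street}. Unfolding the notation of Section~\ref{Pair}
in any axiom gives exactly the corresponding diagram of that paper.

A \emph{(left) skew-closed category} has the data of Section~\ref{Pair} together
with natural families
\[
j_X:I\lra[X,X]\ ,\qquad L^X_{Y,Z}:[Y,Z]\lra[[X,Y],[X,Z]]\ .
\]
Their naturality in $X$ means that each $f:W\lra X$ gives maps
\begin{align}
(f,f)&:j_W\lra j_X\ ,\tag{N1}\label{N1}\\
([f,1],[f,1])&:L^X_{Y,Z}\lra L^W_{Y,Z}\ .\tag{N2}\label{N2}
\end{align}
There are five axioms. Displaying a pair as an arrow asserts that it is a map,
and indices determined by the context may be dropped.
\begin{gather}
(L^W_{X,Y},L^W_{X,Z}):L^X_{Y,Z}\lra L^{[W,X]}L^W_{Y,Z}\tag{S1}\label{S1}\\
L^X_{X,Y}\at{j_X}=1_{[X,Y]}\tag{S2}\label{S2}\\
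L^X_{Y,Y}\,j_Y=j_{[X,Y]}\tag{S3}\label{S3}\\
(i_Y,i_Z):L^I_{Y,Z}\lra 1_{[Y,Z]}\tag{S4}\label{S4}\\
j_I\at{1_I}=1_I\tag{S5}\label{S5}
\end{gather}

A \emph{$\CV$-category} $\CA$ has a set of objects, hom objects $\CA(A,B)$ in
$\CV$, which we abbreviate to $(A,B)$, and morphisms $j_A:I\lra(A,A)$ and
$L^A_{B,C}:(B,C)\lra[(A,B),(A,C)]$, subject to three axioms.
\begin{gather}
(L^A_{B,C},L^A_{B,D}):L^B_{C,D}\lra L^{(A,B)}L^A_{C,D}\tag{E1}\label{E1}\\
L^A_{A,B}\at{j_A}=1_{(A,B)}\tag{E2}\label{E2}\\
L^A_{B,B}\,j_B=j_{(A,B)}\tag{E3}\label{E3}
\end{gather}

A \emph{$\CV$-functor} $T:\CA\lra\CV$ has objects $TA$ and morphisms
$T_{A,B}:(A,B)\lra[TA,TB]$, subject to two axioms.
\begin{gather}
(T_{K,A},T_{K,B}):L^K_{A,B}\lra L^{TK}T_{A,B}\tag{F1}\label{F1}\\
T_{A,A}\,j_A=j_{TA}\tag{F2}\label{F2}
\end{gather}
A family $\theta_A:SA\lra TA$ is a \emph{$\CV$-natural transformation}
$S\Lra T$ when every $(\theta_A,\theta_B)$ is a map $S_{A,B}\lra T_{A,B}$.

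\begin{example}
The objects $(K,A)$ and morphisms $L^K_{A,B}$ form a $\CV$-functor $\CA(K,-)$,
whose two axioms are \eqref{E1} and \eqref{E3}.
\end{example}

\section{The external Yoneda lemma}\label{External}

\begin{theorem}[Street]\label{ext}
Suppose $T:\CA\lra\CV$ is a $\CV$-functor, with $\CV$ left skew-closed, and $K$
is an object of $\CA$. For each $\xi:I\lra TK$ there is exactly one $\CV$-natural
transformation $\theta:\CA(K,-)\Lra T$ with $\theta_K\,j_K=\xi$.
\end{theorem}
\begin{proof}
Given such a $\theta$, use \eqref{E2} and apply Lemma~\ref{key}(b) to the map
$(\theta_K,\theta_A):L^K_{K,A}\lra T_{K,A}$ to get
\begin{equation}\label{forced}
\theta_A=\theta_A\,L^K_{K,A}\at{j_K}=T_{K,A}\at{\theta_K\,j_K}=T_{K,A}\at\xi\ .
\end{equation}
This proves uniqueness. Now define $\theta_A=T_{K,A}\at\xi=i\,[\xi,1]\,T_{K,A}$.
Then $(\theta_A,\theta_B)$ is the composite of the maps
\[
L^K_{A,B}\xrightarrow{(T_{K,A},\,T_{K,B})}L^{TK}T_{A,B}
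\xrightarrow{([\xi,1],\,[\xi,1])}L^I\,T_{A,B}
\xrightarrow{(i,\,i)}T_{A,B}
\]
supplied by \eqref{F1}, \eqref{N2} and \eqref{S4}, so $\theta$ is $\CV$-natural by
Lemma~\ref{key}(a). Lastly, \eqref{F2}, Lemma~\ref{key}(b) for the map
$(\xi,\xi):j_I\lra j_{TK}$ of \eqref{N1}, and \eqref{S5} give
\[
\theta_K\,j_K=j_{TK}\at\xi=\xi\,j_I\at{1_I}=\xi\ .\qedhere
\]
\end{proof}

\section{The strong Yoneda lemma}\label{Strong}

A \emph{presheaf} $P$ on $\CA$ has objects $PA$ and morphisms
$P_{A,B}:PA\lra[(B,A),PB]$, subject to two axioms.
\begin{gather}
(L^B_{A,K},P_{A,B}):P_{K,A}\lra L^{(B,A)}P_{K,B}\tag{P1}\label{P1}\\
P_{A,A}\at{j_A}=1_{PA}\tag{P2}\label{P2}
\end{gather}
For presheaves $Q$ and $P$, a \emph{cone} with vertex $X$ is a family
$\xi_A:X\lra[QA,PA]$ such that, for all $A$ and $B$,
\begin{equation}\tag{C}\label{C}
(Q_{A,B},P_{A,B}):\xi_A\lra L^{(B,A)}\xi_B\ .
\end{equation}
The \emph{presheaf hom} $\hat\CA(Q,P)$ is the vertex of a universal cone, if there
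is one.

\begin{example}
The objects $(\yo K)A=(A,K)$ and morphisms $(\yo K)_{A,B}=L^B_{A,K}$ form a
presheaf $\yo K$, whose two axioms are \eqref{E1} and \eqref{E2}. For $Q=\yo K$,
axiom \eqref{P1} is precisely condition \eqref{C} on the family $P_{K,A}$.
\end{example}

\begin{theorem}[Street]\label{strong}
Suppose $P$ is a presheaf on a $\CV$-category $\CA$, with $\CV$ left skew-closed,
and $K$ is an object of $\CA$. The cone $P_{K,A}:PK\lra[(A,K),PA]$ is universal.
So $\hat\CA(\yo K,P)$ exists and
\[
PK\cong\hat\CA(\yo K,P)\ .
\]
\end{theorem}
\begin{proof}
Let $\xi$ be a cone and put $f=\xi_K\at{j_K}$. Apply Lemma~\ref{key}(b) to the map
\eqref{C} with $A=K$, and then use \eqref{E3} and \eqref{S2}:
\[
P_{K,B}\,f=L^{(B,K)}\at{L^B_{K,K}\,j_K}\,\xi_B
=L^{(B,K)}\at{j_{(B,K)}}\,\xi_B=\xi_B\ .
\]
If also $P_{K,K}\,g=\xi_K$ then $f=P_{K,K}\at{j_K}\,g=g$ by \eqref{P2}.
\end{proof}

\section{A converse}

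Neither proof mentions \eqref{S1} or \eqref{S3}. Of the remaining axioms on $\CV$,
the strong lemma uses \eqref{S2} and the external lemma uses \eqref{S4} and
\eqref{S5}. No argument for the external lemma can make do with weaker forms of
these last two.

\begin{proposition}
Suppose $\CV$ has the data of a left skew-closed category and satisfies
\eqref{S1}, \eqref{S2} and \eqref{S3}. The conclusion of Theorem~\ref{ext} holds
for all $\CA$, $K$ and $T$ if and only if \eqref{S4} and \eqref{S5} hold.
\end{proposition}
\begin{proof}
One direction is Theorem~\ref{ext}. For the other, take objects $Y$ and $Z$ of
$\CV$. By the three assumed axioms, $I$, $Y$ and $Z$ are the objects of a
$\CV$-category $\CA$ with homs $[A,B]$. Let $T:\CA\lra\CV$ be the inclusion, so
that each $T_{A,B}$ is an identity, and let $\theta$ correspond to $K=I$ and
$\xi=1_I$. Equation \eqref{forced} used neither \eqref{S4} nor \eqref{S5}, and it
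gives $\theta_A=i_A$. The $\CV$-naturality of $\theta$ at $Y,Z$ is now \eqref{S4},
while $\theta_I\,j_I=1_I$ is \eqref{S5}.
\end{proof}

\end{document}
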